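\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dW}{d_{\mathrm W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Log-H\"older continuity of Lyapunov exponents at one-point spectra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Viana that the Lyapunov exponents of random matrix products are pointwise log-H\"older continuous, for the Wasserstein distance, at compactly supported semisimple measures with one-point spectrum. A one-step inequality for a sum of squared logarithms takes the place of their Berry--Esseen and equidistribution estimates. The argument gives the optimal exponent, which is $1$, and shows that semisimplicity is not needed.
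\end{abstract}

\tableofcontents

\section{Introduction and main result}

Let $G=\mathrm{GL}(d,\R)$, with the distance given by the Euclidean operator norm $\|\cdot\|$, and write $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular values of $g\in G$. Throughout, measures on $G$ are compactly supported probability measures. If $g_1,g_2,\dots$ are independent with law $\mu$, then by Furstenberg, Kesten~\cite{FK60} the \emph{Lyapunov exponents}
\[
\lambda_i(\mu)=\lim_{n\to\infty}\frac1n\log\sigma_i(g_n\cdots g_1),\qquad 1\le i\le d,
\]
exist and are constant almost surely. The \emph{Wasserstein distance} $\dW(\mu',\mu)$ is the supremum of $|\int f\,d(\mu'-\mu)|$ over bounded $1$-Lipschitz functions $f:G\to\R$. The measure $\mu$ is \emph{semisimple} if every subspace invariant under $\supp\mu$ has an invariant complement. Equivalently, $\R^d$ is a direct sum of irreducible invariant subspaces.

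We prove the following.

\begin{main}\label{thmA}
Suppose that $\lambda_1(\mu)=\lambda_d(\mu)$, and let $K\subset G$ be a compact set containing $\supp\mu$. There is $C=C(K,\mu)>0$ such that
\[
|\lambda_i(\mu')-\lambda_i(\mu)|\le \frac{C}{|\log \dW(\mu',\mu)|},\qquad 1\le i\le d,
\]
for every $\mu'$ supported in $K$ with $0<\dW(\mu',\mu)<1$.
\end{main}

The main theorem of Liu, Viana~\cite{LV26} gives the bound $C|\log \dW(\mu',\mu)|^{-\gamma}$, with a universal $\gamma>0$, when $\mu$ is also semisimple and $\dW(\mu',\mu)<\epsilon(K)$. Theorem~\ref{thmA} contains it, with $\gamma=1$ and $\epsilon=1$. No larger $\gamma$ is possible (Remark~\ref{rmk:sharp}).

\subsection{Context}

Continuity of the top exponent under irreducibility assumptions goes back to work of Furstenberg, Kifer~\cite{FK83}, among others. When the supports also vary continuously, no such assumption is required: see Bocker, Viana~\cite{BV17} for $d=2$ and Avila, Eskin, Viana~\cite{AEV23} for all $d$.

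Le Page~\cite{LP89} obtained H\"older continuity for strongly irreducible contracting measures. Pointwise H\"older continuity of a simple top exponent is due to Tall, Viana~\cite{TV20} for $d=2$. It was extended to higher dimensions by Barreto, S\'anchez, Tall, Viana~\cite{BSTV26} under an additional hypothesis, and by Barrientos~\cite{Bar26} in general.

For equal exponents and $d=2$, pointwise log-H\"older continuity was proved in~\cite{TV20}, and by Tall~\cite{Tal26} for Markov cocycles. For certain families of $2\times2$ matrices within distance $\varepsilon$ of the diagonal ones, the top exponent is known to be asymptotic to a multiple of $1/|\log\varepsilon|$. See Giacomin, Greenblatt~\cite{GG21}, Collin, Giacomin, Greenblatt, Hu~\cite{CGGH25}, and De Moor, Sadel, Schulz-Baldes~\cite{DSS24}.

The closest work is~\cite{LV26}. There $\R^d$ is split into a coarsest family of virtually conformal blocks, and a convolution power is taken to remove periodicity. A Berry--Esseen theorem for mixing sequences then shows that the projective walk accumulates near the blocks and equidistributes among them. Exterior powers handle the remaining exponents.

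We keep two ideas from that paper: Furstenberg's criterion produces finitely many subspaces that are permuted conformally, and a Poisson equation centres their expansion rates. None of its results is used. Several other ingredients are borrowed. Lemma~\ref{lemma:family} is Furstenberg's argument on invariant projective measures~\cite{Fur63,Fur76}. Quadratic test functions for centred walks are classical, see Lamperti~\cite{Lam60}. The function $F$ in \eqref{eq:F} is a form of the quadratic smoothing of a maximum used in convex optimisation, see Nesterov~\cite{Nes05}. Estimating an exponent by adding a suitable coboundary appears in~\cite{DSS24,Bar26}. The diagonal conjugation and the use of the determinant in Section~\ref{sec:proof} are standard. What this paper adds is the argument of Section~\ref{sec:rw}, together with the seminorms that make it work.

\subsection{Outline of the proof}

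Consider first a measure $\mu$ on positive diagonal matrices with all exponents zero. When a matrix $A$ is multiplied on the right by a $\mu$-random matrix, the logarithm of the length of each column makes a bounded centred step. Hence
\[
\psi(A)=\sum_{j=1}^d\bigl(\log^+\|Ae_j\|\bigr)^2
\]
increases in mean by at most a constant. The function $\psi$ is globally Lipschitz, so the same holds for a measure $\mu'$ at distance $\delta$ from $\mu$, as long as $\|A\|\le1/\delta$. Put $L=\log(1/\delta)$. We expect $\log\|A\|$ to need about $L^2$ steps to climb from $0$ to $L$, which suggests $\lambda_1(\mu')=O(1/L)$.

The proof has three stages.
\begin{enumerate}
\item Algebraic structure (Section~\ref{sec:alg}). For semisimple $\mu$ we construct finitely many seminorms on matrices that behave like the lengths of the columns above.

\item Random walk estimates (Section~\ref{sec:rw}). We prove the one-step inequality for $\psi$. Minimising over rescalings of $A$ turns $\psi$ into a function that stays at bounded distance from $\log\|A\|$ and increases in mean by at most $\lambda_1(\mu)+C/L$ per step. This bounds $\lambda_1(\mu')$ from above.

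\item Conclusion (Section~\ref{sec:proof}). A conjugation removes the semisimplicity assumption. The sum of the exponents is Lipschitz in the measure, so the upper bound on $\lambda_1$ controls the whole spectrum.
\end{enumerate}
Apart from the existence of the exponents, the only substantial result we quote is Furstenberg's criterion, stated in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

It is convenient to multiply on the right. The product $S_n=g_1\cdots g_n$ has the same law as $g_n\cdots g_1$. By bounded convergence,
\begin{equation}\label{eq:exponents}
\lambda_i(\mu)=\lim_{n\to\infty}\frac1n\E\log\sigma_i(S_n),
\qquad\text{and so}\qquad
\sum_{i=1}^d\lambda_i(\mu)=\int\log|\det g|\,d\mu(g).
\end{equation}
A function $f$ that is $\ell$-Lipschitz on the compact set $\supp\mu\cup\supp\mu'$ extends from that set to a bounded $\ell$-Lipschitz function on $G$. Therefore
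\begin{equation}\label{eq:W}
\Bigl|\int f\,d(\mu'-\mu)\Bigr|\le \ell\,\dW(\mu',\mu).
\end{equation}

Let $H$ be the group generated by $\supp\mu$. It has the same invariant subspaces as $\supp\mu$. If $V'\subsetneq V$ are two of them and $h\in H$, the maps induced by $h$ and $h^{-1}$ on $V/V'$ have norms at most $\|h\|$ and $\|h^{-1}\|$. Consequently, if all the exponents of $\mu$ equal $\lambda$, then so do all the exponents of the measure induced on $V/V'$.

\begin{thm}[Furstenberg~\cite{Fur63}; see also \cite{Led86} and {\cite[Chapter~7]{Via14}}]\label{thm:furstenberg}
Let $V\neq0$ be a finite-dimensional real vector space and $\eta$ a compactly supported probability measure on $\mathrm{GL}(V)$ whose Lyapunov exponents are all equal. Then some probability measure $\nu$ on the projective space $\PP(V)$ satisfies $g_*\nu=\nu$ for every $g\in\supp\eta$.
\end{thm}

\section{Algebraic structure of the group}\label{sec:alg}

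In Sections~\ref{sec:alg} and~\ref{sec:rw}, the measure $\mu$ is semisimple and all its exponents equal $\lambda$.

For a subspace $W\ne0$ and $h\in G$, let $D(W,h)$ be the geometric mean of the singular values of the restriction $h:h^{-1}W\to W$. It is the $(\dim W)$-th root of the Jacobian of that map, so
\begin{equation}\label{eq:D}
D(W,gh)=D(W,g)\,D(g^{-1}W,h)
\qquad\text{and}\qquad
\sigma_d(h)\le D(W,h)\le\sigma_1(h).
\end{equation}

\subsection{Application of Furstenberg's criterion}

\begin{lemma}\label{lemma:family}
There are a constant $C_0$ and a finite family $\cJ$ of non-zero subspaces, permuted by $H$ and spanning $\R^d$, such that
\[
\|h|_{h^{-1}W}\|\le C_0\,D(W,h)\qquad\text{for all } W\in\cJ,\ h\in H.
\]
\end{lemma}

\begin{proof}
Write $\R^d$ as a sum of irreducible invariant subspaces. It suffices to find such a family spanning each summand $V$. Theorem~\ref{thm:furstenberg} gives an $H$-invariant probability measure $\nu$ on $\PP(V)$. Choose a subspace of $V$ with positive mass and with the least possible dimension $r$, and let $\cJ$ be its $H$-orbit. The members of $\cJ$ have the same positive mass, and any two of them meet in a null set. So $\cJ$ is finite. Its span is invariant, hence equal to $V$.

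Suppose that no $C_0$ works. Then there are $W,W'\in\cJ$ and $h_n\in H$ with $h_nW'=W$ such that the maps $h_n|_{W'}/\|h_n|_{W'}\|$ have Jacobians tending to $0$. Along a subsequence they converge to a non-zero singular map $T:W'\to W$. Both $\ker T$ and $\im T$ have dimension less than $r$, so they have mass zero. Let $f$ be the distance to $\PP(\im T)$. Then $f(h_nx)\to f(Tx)=0$ for $\nu$-almost every $x\in\PP(W')$, and by invariance
\[
\int_{\PP(W)}f\,d\nu=\int_{\PP(W')}f(h_nx)\,d\nu(x)\longrightarrow0.
\]
Thus all the mass of $\PP(W)$ lies in the null set $\PP(\im T)$, a contradiction.
\end{proof}

\subsection{Adapted seminorms}

Let $M$ be the vector space of all real $d\times d$ matrices.

\begin{prop}\label{prop:seminorms}
There are seminorms $p_W$ on $M$ and continuous functions $\xi_W:\supp\mu\to\R$, indexed by $W\in\cJ$, such that $|A|:=\max_W p_W(A)$ is a norm on $M$ and
\begin{equation}\label{eq:equivariance}
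p_{g^{-1}W}(Ag)=e^{\lambda+\xi_W(g)}\,p_W(A),
\qquad
\int\xi_W\,d\mu=0,
\end{equation}
for all $W\in\cJ$, $A\in M$ and $g\in\supp\mu$.
\end{prop}

\begin{proof}
Put
\[
q_W(A)=\sup_{h\in H}\frac{\|Ah|_{h^{-1}W}\|}{D(W,h)}.
\]
By Lemma~\ref{lemma:family}, $\|A|_W\|\le q_W(A)\le C_0\|A|_W\|$. So the $q_W$ are seminorms, and they vanish simultaneously only at $A=0$, because $\cJ$ spans $\R^d$. For $g\in H$, replacing $h$ by $gh$ in the supremum and using \eqref{eq:D} gives
\[
q_{g^{-1}W}(Ag)=D(W,g)\,q_W(A).
\]

It remains to centre the factors. Define a function $\phi$ on $\cJ$ and an operator $Q$ on $\R^{\cJ}$ by
\[
\phi(W)=\int\log D(W,g)\,d\mu(g),\qquad Qu(W)=\int u(g^{-1}W)\,d\mu(g).
\]
By \eqref{eq:D} and \eqref{eq:exponents},
\[
\frac1n\sum_{k=0}^{n-1}Q^k\phi(W)=\frac1n\E\log D(W,S_n)\longrightarrow\lambda .
\]
Hence every $Q$-invariant linear functional on $\R^{\cJ}$ vanishes on $\phi-\lambda$. As $\R^{\cJ}$ is finite-dimensional, this means that $\phi-\lambda=u-Qu$ for some $u\in\R^{\cJ}$. Now take
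\[
p_W=e^{u(W)}q_W,\qquad \xi_W(g)=\log D(W,g)+u(g^{-1}W)-u(W)-\lambda. \qedhere
\]
\end{proof}

\section{Random walk estimates}\label{sec:rw}

Write $x_+=\max(x,0)$ and $\log^+s=(\log s)_+$, with $\log0=-\infty$. For $A\in M$ define
\[
\psi(A)=\sum_{W\in\cJ}\bigl(\log^+p_W(A)\bigr)^2 .
\]
Note that $\psi(A)\ge(\log^+|A|)^2$, and that $\psi(A)=0$ when $|A|\le1$.

\subsection{A one-step inequality}

\begin{lemma}\label{lemma:step}
There is $C_1=C_1(\mu)>0$ such that, for every measure $\mu'$ and every $A\in M$,
\[
\int\psi(e^{-\lambda}Ag)\,d\mu'(g)\le\psi(A)+C_1\bigl(1+|A|\,\dW(\mu',\mu)\bigr).
\]
\end{lemma}

\begin{proof}
Each $g\in\supp\mu$ permutes $\cJ$. So \eqref{eq:equivariance} and the inequality $((x+y)_+)^2\le(x_++y)^2$ give
\[
\psi(e^{-\lambda}Ag)=\sum_W\Bigl(\bigl(\log p_W(A)+\xi_W(g)\bigr)_+\Bigr)^2
\le\sum_W\bigl(\log^+p_W(A)+\xi_W(g)\bigr)^2 .
\]
Expand the squares and integrate against $\mu$. The cross terms vanish, leaving
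\[
\int\psi(e^{-\lambda}Ag)\,d\mu(g)\le\psi(A)+\sum_W\int\xi_W^2\,d\mu .
\]
The function $s\mapsto(\log^+s)^2$ is $1$-Lipschitz on $[0,\infty)$, so $\psi$ is Lipschitz on all of $M$. Since $|\cdot|$ and $\|\cdot\|$ are equivalent, the Lipschitz constant of $g\mapsto\psi(e^{-\lambda}Ag)$ is at most a fixed multiple of $|A|$. Now \eqref{eq:W} lets us replace $\mu$ by $\mu'$ at the stated cost.
\end{proof}

\subsection{The upper bound on the top exponent}

\begin{prop}\label{prop:upper}
If $0<\delta<1$ and $\dW(\mu',\mu)\le\delta$, then
\[
\lambda_1(\mu')\le\lambda+\frac{2C_1}{\log(1/\delta)}.
\]
\end{prop}

\begin{proof}
Let $L=\log(1/\delta)$. For $A\in G$ define
\begin{equation}\label{eq:F}
F(A)=\min_{t\in\R}\Bigl(t+\frac1L\,\psi(e^{-t}A)\Bigr).
\end{equation}
The expression being minimised is continuous in $t$ and is at least $t+((\log|A|-t)_+)^2/L$. This lower bound tends to $+\infty$ as $t\to\pm\infty$, so the minimum is attained. Minimising the lower bound, and testing $t=\log|A|$ in \eqref{eq:F}, we find
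\begin{equation}\label{eq:Fbounds}
\log|A|-L/4\le F(A)\le\log|A|.
\end{equation}

Fix $A$, let $t$ attain the minimum, and put $B=e^{-t}A$. Then
\[
\frac{(\log^+|B|)^2}{L}\le\frac{\psi(B)}{L}=F(A)-t\le\log|B|.
\]
It follows that $\log|B|\le L$, that is, $|B|\,\delta\le1$. Testing $t+\lambda$ in the definition of $F(Ag)$ and applying Lemma~\ref{lemma:step} to $B$, we obtain
\[
\int F(Ag)\,d\mu'(g)\le t+\lambda+\frac1L\int\psi(e^{-\lambda}Bg)\,d\mu'(g)
\le t+\lambda+\frac{\psi(B)+2C_1}{L}=F(A)+\lambda+\frac{2C_1}{L}.
\]

Let $S_n$ be the product of $n$ independent matrices with law $\mu'$. Iterating the last inequality gives $\E F(S_n)\le F(\mathrm{Id})+n(\lambda+2C_1/L)$. By \eqref{eq:Fbounds}, $F-\log\|\cdot\|$ is bounded on $G$. Divide by $n$ and use \eqref{eq:exponents}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Removing semisimplicity}

For semisimple $\mu$ the next statement is contained in Proposition~\ref{prop:upper}. This subsection can therefore be skipped by a reader who only wants the theorem of~\cite{LV26}.

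\begin{prop}\label{prop:general}
Let $\mu$ be any measure whose exponents all equal $\lambda$. There are $C_2>0$ and $\delta_0\in(0,1)$, depending only on $\mu$, such that $\lambda_1(\mu')\le\lambda+C_2/\log(1/\delta)$ whenever $0<\delta\le\delta_0$ and $\dW(\mu',\mu)\le\delta$.
\end{prop}

\begin{proof}
Take a maximal chain $0=V_0\subsetneq\dots\subsetneq V_k=\R^d$ of $H$-invariant subspaces, and let $U_j=V_j\cap V_{j-1}^\perp$. Every $g\in H$ is block upper triangular for the splitting $\bigoplus_jU_j$. Let $\pi(g)$ be its block diagonal part, and put $\mu_0=\pi_*\mu$. The support of $\mu_0$ acts irreducibly on each $U_j\simeq V_j/V_{j-1}$, so $\mu_0$ is semisimple. By Section~\ref{sec:prelim}, its exponents all equal $\lambda$.

Let $s=\delta^{1/d}$, let $R$ act on $U_j$ as multiplication by $s^j$, and put $\tau(g)=R^{-1}gR$. The map $\tau$ multiplies the $(i,j)$ block by $s^{j-i}$. Hence $\|\tau(g)-\pi(g)\|\le C_3s$ on $\supp\mu$, with $C_3=C_3(\mu)$. Also, $\tau$ is Lipschitz on $G$ with constant $\|R^{-1}\|\|R\|\le s^{1-d}$. Therefore
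\[
\dW(\tau_*\mu',\mu_0)\le\dW(\tau_*\mu',\tau_*\mu)+\dW(\tau_*\mu,\pi_*\mu)\le s^{1-d}\delta+C_3s=(1+C_3)\,\delta^{1/d}.
\]
This is at most $\delta^{1/(2d)}$ when $\delta\le\delta_0:=(2+C_3)^{-2d}$. Conjugation preserves the exponents, so Proposition~\ref{prop:upper}, applied at $\mu_0$, gives the claim with $C_2=4d\,C_1(\mu_0)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\lambda$ be the common value of the exponents of $\mu$, and put $\delta=\dW(\mu',\mu)$ and $L=\log(1/\delta)$. Suppose first that $\delta\le\delta_0$. By Proposition~\ref{prop:general}, every exponent of $\mu'$ is at most $\lambda+C_2/L$. The function $\log|\det|$ is smooth on $G$, so it has a finite Lipschitz constant $\ell_K$ on $K$. By \eqref{eq:exponents} and \eqref{eq:W},
\[
\sum_{i=1}^d\lambda_i(\mu')\ge d\lambda-\ell_K\delta\ge d\lambda-\frac{\ell_K}{L}.
\]
Subtracting the upper bounds for the other $d-1$ exponents, we get for every $i$
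\[
-\frac{\ell_K+(d-1)C_2}{L}\le\lambda_i(\mu')-\lambda\le\frac{C_2}{L}.
\]
If $\delta_0<\delta<1$, then $L<\log(1/\delta_0)$, while the exponents of all measures supported in $K$ are uniformly bounded. So it suffices to enlarge the constant.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The exponent $1$ cannot be improved, even for semisimple $\mu$ and $d=2$. Much finer information is available in~\cite{GG21,CGGH25,DSS24}, but the following check is enough. For $0\le\varepsilon\le1/e$, let $\mu_\varepsilon$ be the law of
\[
\begin{pmatrix}e^{y}&0\\0&e^{-y}\end{pmatrix}\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix},
\]
where $y=\pm1$ is a fair sign. Then $\mu_0$ is semisimple with both exponents zero, and $\dW(\mu_\varepsilon,\mu_0)\le e\varepsilon$.

Let $\varepsilon>0$ and $\mathbf 1=(1,1)^{\mathsf T}$. A product of $n$ factors is entrywise at least $\varepsilon\diag(e^Y,e^{-Y})\mathbf 1\mathbf 1^{\mathsf T}$, where $Y$ is the sum of their signs. So the entries of a product of $m$ such blocks add up to at least $\varepsilon^m e^{|Y_1|+\dots+|Y_m|}$. Since $\E Y^2=n$ and $\E Y^4\le3n^2$, H\"older's inequality gives $\E|Y|\ge\sqrt{n/3}$. Thus $n\lambda_1(\mu_\varepsilon)\ge\sqrt{n/3}-|\log\varepsilon|$, and the choice $n=\lceil12|\log\varepsilon|^2\rceil$ yields $\lambda_1(\mu_\varepsilon)\ge1/(13|\log\varepsilon|)$.
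\end{rmk}

\end{document}
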